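# Measurable Ptykes from Woodin Cardinals

Claude

*Autonomous unpublished manuscript*

## 1. Definition of Measurable Ptykes

### Notation

We work in ZFC, and projective classes are boldface. A *0-ptyx* is a well-order, and a morphism of 0-ptykes is an order embedding. An *$(n+1)$-ptyx* is a functor from $n$-ptykes to well-orders which preserves direct limits and pullbacks. The morphisms between these are the natural transformations. The 1-ptykes are Girard's *dilators* [1, 2].

The *trace* of a well-order is its field. The trace of an $(n+1)$-ptyx $P$ consists of the isomorphism classes of pairs $(d,z)$ such that $z\in P(d)$ is not in the range of $P(f)$ for any noninvertible $f:d'\to d$. A ptyx is *finite*, or *countable*, if its trace is. A ptyx is determined by its restriction to finite arguments, so it can be treated as a set. Write $\Omega^d$ for the set of morphisms from $d$ to $\Omega$.

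**Definition 1.1.** Let $\gamma$ be an uncountable cardinal. An $n$-ptyx $\Omega$ is *$\gamma$-measurable* if there are $\gamma$-complete ultrafilters $\mu_d$ on $\Omega^d$, for all finite $n$-ptykes $d$, such that:

1. If $f:d\to d'$, then the map $e\mapsto e\circ f$ projects $\mu_{d'}$ to $\mu_d$.
2. If $P$ is a countable $n$-ptyx, and $f_k:d_k\to P$ and $Z_k\in\mu_{d_k}$ for $k<\omega$, then there is $e:P\to\Omega$ with $e\circ f_k\in Z_k$ for all $k$.

It is *measurable* if it is $\omega_1$-measurable. Clause (2) implies that every countable $n$-ptyx embeds into $\Omega$.

**Theorem 1.2.** *Let $n\ge1$. Suppose that $\delta_1<\dots<\delta_n$ are Woodin cardinals with a measurable cardinal above them. Then for every uncountable $\gamma<\delta_1$ there is a $\gamma$-measurable $n$-ptyx.*

Measurable dilators were introduced by Kechris [4], as objects which do for $\Pi^1_2$ determinacy what a measurable cardinal does for $\Pi^1_1$ determinacy. I rely on [3] for the contents of those notes. Definition 1.1 is the definition for dilators, read at level $n$.

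Lewis [5] obtained a measurable dilator from a supercompact cardinal together with a Ramsey dilator in a small forcing extension. Jeon [3], following Martin [6], constructed one from an iterable rank-into-rank embedding. The last section of [3] leaves open the construction of a measurable $n$-ptyx from $n$ Woodin cardinals and a measurable above, and Theorem 1.2 supplies it. For $n\ge2$ I know of no earlier construction in ZFC from any large cardinal hypothesis. Section 4 shows that $n$ Woodin cardinals alone are not enough.

The method comes from Mitchell [9], who defined supports and embeddings for iteration trees and observed that the embeddings of a finite tree into a larger one yield indiscernibles. Such embeddings have since been developed for normalization [11, 12]. Here the finite trees are assembled from the alternating chains of Martin and Steel [7], and their indiscernibles generate the measures $\mu_d$.

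### Labelled trees

All trees in the next definition are rooted and have height at most $\omega$.

**Definition 1.3.**

1. A *signature* is a countable tree $S$ with root $o$, whose nodes are called *types*, together with a partition of the children of each type into *sorts*. A type other than $o$ is *terminal* if it has no children. Every type other than $o$ must have a terminal type at or above it.
2. An *$S$-tree* is a tree $X$ with a map $\operatorname{tp}:X\to S$ preserving the root and the parent relation, and with a linear order on each fan. Here, if $s$ is a sort of children of $\operatorname{tp}(x)$, the *fan* $(x,s)$ is the set of children of $x$ with type in $s$.
3. An *embedding* is an injection preserving root, parents, types and the orders of fans. A *subtree* contains the root and is closed under parents. $X$ is *pruned* if each node other than the root has a node of terminal type at or above it.
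4. Let $B$ be a subset of the set $[S]$ of infinite branches of $S$. Then $X$ is *$B$-good* if its fans are well-ordered and no infinite branch of $X$ has its sequence of types in $B$. The category of pruned $B$-good $S$-trees, with embeddings, is $K(S,B)$.

Definition 1.1 makes sense in $K(S,B)$, with "finite" and "countable" referring to the number of nodes.

Regard $S$ as a tree on $\omega$, and enumerate it as $a_0=o,a_1,a_2,\dots$ with parents before children. This also orders the sorts, by their first members. In an $S$-tree, order siblings by sort and then by the order of the fan. Order arbitrary nodes by height and then lexicographically by their paths. The resulting order $<^*$ is preserved by embeddings, and it is a well-order if the fans are well-ordered.

A set $B\subseteq[S]$ is *$\gamma$-homogeneous* if there are a tree $T=\langle T_a:a\in S\rangle$ of finite sequences of ordinals and $\gamma$-complete ultrafilters $U_a$ on $T_a$ such that:

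- $U_b$ projects to $U_a$ when $b$ extends $a$;
- $y\in B$ if and only if $T_y$ has an infinite branch;
- for $y\in B$ the tower $\langle U_{y\restriction k}:k<\omega\rangle$ is countably complete, or equivalently has a well-founded direct limit.

By [7], if above $\delta$ there are $k$ Woodin cardinals and then a measurable cardinal, every $\Pi^1_{k+1}$ set is $\delta^+$-homogeneous.

The next two theorems are proved in Sections 2 and 3 respectively.

**Theorem 1.4.** *If $\delta$ is Woodin and $B\subseteq[S]$ is $\delta^+$-homogeneous, then $K(S,B)$ has a $\gamma$-measurable member for every uncountable $\gamma<\delta$.*

**Theorem 1.5.** *For every $(S,B)$ there is $(S',B')$ such that $K(S',B')$ is equivalent to the category of functors from $K(S,B)$ to well-orders which preserve direct limits and pullbacks. The nodes of terminal type correspond to the elements of the trace. If $B$ is empty then $B'$ is $\Pi^1_1$, and if $B$ is $\Pi^1_n$ then $B'$ is $\Pi^1_{n+1}$.*

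*Proof of Theorem 1.2.* Let $S_0$ consist of the root and one terminal type, so that $K(S_0,\emptyset)$ is the category of well-orders. By $n$ applications of Theorem 1.5, the category of $n$-ptykes is equivalent to some $K(S_n,B_n)$ with $B_n$ in $\Pi^1_n$. The equivalence respects finiteness and countability. The set $B_n$ is $\delta_1^+$-homogeneous, so Theorem 1.4 applies. ∎

## 2. Embeddings of Alternating Chains

### Notation

Fix $\delta,\gamma,S,B$ as in Theorem 1.4, with witnesses $T$ and $U_a$. Let $j_a:V\to Q_a=\operatorname{Ult}(V,U_a)$, let $s_a=[\mathrm{id}]_{U_a}$, and let $j_{a,b}:Q_a\to Q_b$ be the factor map. These maps are the identity on $V_{\delta+1}$, and each $Q_a$ is closed under $\delta$-sequences. If $i:V\to N$ is elementary, $i(Q_a)$ and $i(j_{a,b})$ denote the corresponding classes of $N$.

Two models *agree through* $\alpha$ if they have the same $V_\alpha$. An extender $E$ with critical point $\kappa$ is *nice* in $M$ if, in $M$, its length $\lambda$ is inaccessible, $\kappa<\lambda<i_E(\kappa)$, and $V_\lambda\subseteq\operatorname{Ult}(M,E)$.

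An iteration tree is *nice* if each $E_\alpha$ is nice in the model from which it is taken, the lengths increase, and for every $\alpha$
$$\sup\{\operatorname{crit}E_\beta:\beta^*\le\alpha<\beta\}<\operatorname{lh}E_\alpha .$$
Here $\beta^*$ is the tree predecessor of $\beta+1$. Nice trees are plus two trees in the sense of [8].

We use four standard facts [8, 10]. In the first two, $E$ is nice in $M$ with critical point $\kappa$, the model $N$ agrees with $M$ through $\kappa+1$, and the ultrapowers are well-founded.

**(A)** $\operatorname{Ult}(N,E)$ agrees with $M$ through $\operatorname{lh}E$, and $i^N_E$ agrees with $i^M_E$ on $V^M_{\kappa+1}$.

**(B)** (Shift lemma.) Suppose that $\sigma:M\to M'$ and $\pi:N\to N'$ are elementary and agree on $V^M_{\kappa+1}$, and that $M'$ and $N'$ agree through $\sigma(\kappa)+1$. Then $[s,f]\mapsto[\sigma(s),\pi(f)]$ is an elementary map $\tau:\operatorname{Ult}(N,E)\to\operatorname{Ult}(N',\sigma(E))$. It agrees with $\sigma$ on $V^M_{\operatorname{lh}E}$, and $\tau\circ i_E=i_{\sigma(E)}\circ\pi$.

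**(C)** If $\eta$ is inaccessible in $V$, it is fixed by the embeddings of any countable iteration tree on $V$ whose extenders have length less than $\eta$.

**(D)** ([8, Theorem 3.12].) Let $\pi:H\to V_\theta$ be elementary, where $H$ is countable and transitive and $V_\theta$ satisfies a large enough finite part of ZFC. Let $\mathcal U$ be a countable nice iteration tree on $H$ with a last model, which is not assumed to be well-founded. Then either the last model, or the direct limit along some maximal branch, embeds elementarily into $V_\theta$ by a map commuting with $\pi$. A *maximal branch* is a branch of limit order type which is not the set of predecessors of a node.

By reflection, (D) implies that the last model of a finite nice tree on $V$ is well-founded.

For $A\subseteq V_\delta$, a cardinal $\kappa<\delta$ is *$A$-strong* if for each $\lambda<\delta$ there is an extender $F\in V_\delta$ with critical point $\kappa$ such that $i_F(\kappa)>\lambda$, $V_\lambda\subseteq\operatorname{Ult}(V,F)$ and $i_F(A)\cap V_\lambda=A\cap V_\lambda$. Since $\delta$ is Woodin, these cardinals are unbounded in $\delta$.

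For a limit ordinal $\alpha>\delta$, a tuple $x$ from $V_\alpha$ and an inaccessible $\kappa\le\delta$, put
$$\operatorname{Th}_\alpha(x;\kappa)=\{(\varphi,z):z\in V_\kappa\text{ and }V_\alpha\models\varphi(z,x,\delta)\}.$$
Say that $\kappa$ is *$(\alpha,x)$-strong* if it is $\operatorname{Th}_\alpha(x;\delta)$-strong.

### The chains

The two lemmas of this subsection are the construction of [7]; see also [10]. I give the proofs because we need the extra conditions in Lemma 2.2(2).

**Lemma 2.1.** *Suppose that $M$ and $N$ agree through $\kappa+1$, that $\operatorname{Th}^M_\alpha(x;\kappa)=\operatorname{Th}^N_{\alpha'}(x';\kappa)$, and that $\kappa$ is $(\alpha,x)$-strong in $M$. Let $\xi\in(\delta,\alpha)$ be a limit ordinal with $x,y\in V^M_\xi$, and suppose that $V^M_\alpha\models\psi(\xi,x,y)$. Let $\kappa^*>\kappa$ be $(\xi,xy)$-strong in $M$.*

*Then there is an extender $E$, nice in $M$, with critical point $\kappa$ and with length the least $M$-inaccessible above $\kappa^*$, which has the following property. If $N^*=\operatorname{Ult}(N,E)$ is well-founded and $i=i^N_E$, there are a limit $\xi^*\in(\delta,i(\alpha'))$ and $y^*$, with $i(x'),y^*\in V^{N^*}_{\xi^*}$, such that:*

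1. *$\operatorname{Th}^{N^*}_{\xi^*}(i(x')y^*;\kappa^*)=\operatorname{Th}^M_\xi(xy;\kappa^*)$;*
2. *$\kappa^*$ is $(\xi^*,i(x')y^*)$-strong in $N^*$;*
3. *$V^{N^*}_{i(\alpha')}\models\psi(\xi^*,i(x'),y^*)$.*

*Proof.* Let $\lambda$ be the required length and $A=\operatorname{Th}^M_\alpha(x;\delta)$. In $M$, take $F$ witnessing that $\kappa$ is $A$-strong at $\lambda+2$, and set $E=F\restriction\lambda$. The factor map between the two ultrapowers is the identity on $V_\lambda$. It also fixes $\lambda$, which is definable from $\kappa^*$. Hence $E$ is nice and $i^M_E(A)\cap V_\lambda=A\cap V_\lambda$. Since $i(\delta)=\delta$, fact (A) gives
$$\operatorname{Th}^{N^*}_{i(\alpha')}(i(x');\lambda)=\operatorname{Th}^M_\alpha(x;\lambda).$$

Put $u=\operatorname{Th}^M_\xi(xy;\kappa^*)$, so that $(u,\kappa^*)\in V^M_\lambda$. Consider the statement that there are a limit $\xi>\delta$ and $y$, with $x,y\in V_\xi$, such that $\psi(\xi,x,y)$ holds, $\operatorname{Th}_\xi(xy;\kappa^*)=u$, and $\kappa^*$ is $(\xi,xy)$-strong. It belongs to the theory on the right, and hence to the one on the left. ∎

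**Lemma 2.2.** *There are inaccessibles $\eta_1<\eta_2<\cdots$ below $\delta$ and, for each type $a$, embeddings $k_a:V\to O_a$ and $i_a:V\to N_a$, a node $t_a\in k_a(T)_a$, and ordinals $\kappa_a,\beta_a$ with the following properties. At the root, $k_o=i_o=\mathrm{id}$, and $\kappa_o$ is a measurable cardinal between $\gamma$ and $\eta_1$. If $b=a_m$ is a child of $a$, then:*

1. *$O_b=\operatorname{Ult}(O_a,F_b)$, where $F_b$ is nice in $N_a$ with critical point $\kappa_a$, and $N_b=\operatorname{Ult}(N_a,E_b)$, where $E_b$ is nice in $O_b$ with critical point $\rho_b$. Also $k_b=i_{F_b}\circ k_a$ and $i_b=i_{E_b}\circ i_a$.*
2. *$\eta_m<\rho_b<\operatorname{lh}F_b<\kappa_b<\operatorname{lh}E_b<\eta_{m+1}$. Moreover $i_a(\rho_b)=\rho_b$, and $\operatorname{lh}F_b$ is the least $N_a$-inaccessible above $\rho_b$.*
3. *$t_b$ extends $i_{F_b}(t_a)$.*
4. *$\beta_b<i_b(j_{a,b})(i_{E_b}(\beta_a))$.*

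The extenders along the path to $a$ form a finite nice iteration tree, which we call the *chain for $a$*.

*Proof.* By the pigeonhole principle there are cardinals $\zeta_0<\zeta_1$, above $\delta$ and the rank of $T$, such that $\operatorname{Th}_{\zeta_0}(T,t;\delta)=\operatorname{Th}_{\zeta_1}(T,t;\delta)$ for every node $t$ of $T$. We proceed along the enumeration of $S$, maintaining
$$\operatorname{Th}^{i_a(Q_a)}_{\beta_a+\omega}\bigl(i_a(j_a(T)),i_a(s_a);\kappa_a\bigr)=\operatorname{Th}^{O_a}_{k_a(\zeta_0)+\omega}\bigl(k_a(T),t_a;\kappa_a\bigr).\tag{$*$}$$
We also maintain that $\beta_a$ is a limit ordinal, and that $\kappa_a$ is strong in $i_a(Q_a)$ for the ordinal and parameters on the left. At the root take $\beta_o=\zeta_0$, $t_o=\emptyset$ and any suitably strong $\kappa_o>\gamma$.

Let $b=a_m$ be a child of $a$, and choose $\eta_m$ above $\kappa_o$ and all lengths used so far. Put
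$$\hat Q=i_a(Q_b),\quad \hat T=i_a(j_b(T)),\quad \hat s=i_a(s_b),\quad \beta=i_a(j_{a,b})(\beta_a).$$
Applying $i_a(j_{a,b})$, we see that $(*)$ and the strongness of $\kappa_a$ remain true with $\hat Q$, $\beta+\omega$, $\hat T$ and $\hat s\restriction|a|$ on the left. Note that $\hat Q$ and $N_a$ agree through $\delta+1$.

To choose $\rho_b$, let $A=\operatorname{Th}^{\hat Q}_\beta(\hat T,\hat s\restriction|a|,\hat s;\delta)$. The extenders giving $i_a$ have length less than $\eta_m$, so $A=i_a(f)(z)$ for some $f:V_{\eta_m}\to\mathcal P(V_\delta)$ and $z\in V^{N_a}_{\eta_m}$. In $V$, take $\rho_b>\eta_m$ strong for $\{(w,v):v\in f(w)\}$. By (C), $i_a(\rho_b)=\rho_b$. By elementarity $\rho_b$ is $A$-strong in $N_a$, and so in $\hat Q$.

Apply Lemma 2.1 with $M=\hat Q$, $N=O_a$, $\xi=\beta$, $y=\hat s$ and $\kappa^*=\rho_b$. Let $\psi$ say that $\xi$ is the largest limit ordinal, and that $y$ is a node of the tree over $b$ extending the given node. We obtain $F_b$, $O_b$ and $t_b$ satisfying (3), with $\xi^*=k_b(\zeta_0)$. By the choice of $\zeta_0$ and $\zeta_1$,
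$$\operatorname{Th}^{O_b}_{k_b(\zeta_1)}(k_b(T),t_b;\rho_b)=\operatorname{Th}^{\hat Q}_\beta(\hat T,\hat s;\rho_b),$$
and $\rho_b$ is strong in $O_b$ for the ordinal and parameters on the left.

Apply Lemma 2.1 again, with $M=O_b$, $N=\hat Q$, $\xi=k_b(\zeta_0)+\omega$ and $y$ empty. Take for $\kappa^*$ any suitably strong $\kappa_b>\operatorname{lh}F_b$, and let $\psi$ say that $\xi=\zeta+\omega$ for some limit $\zeta$. We obtain $E_b$, and we write $\xi^*=\beta_b+\omega$.

Since $\hat Q$ is closed under $\delta$-sequences in $N_a$, the ultrapower map of $\hat Q$ by $E_b$ is the restriction of that of $N_a$. Thus $\operatorname{Ult}(\hat Q,E_b)=i_b(Q_b)$, and the induction hypotheses hold at $b$. The inequality $\xi^*<i_{E_b}(\beta)$ gives (4). Both $O_b$ and $N_b$ are last models of finite nice trees, so the well-foundedness required in Lemma 2.1 holds. ∎

### Merging the chains

**Definition 2.3.** A *listed tree* is a countable $B$-good $S$-tree $X$, not necessarily pruned, whose nodes are well-ordered first by the index of their type and then by $<^*$.

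Embeddings preserve this order, and its nonempty initial segments are subtrees. The terms "last node", "initial segment" and "order type" will refer to it. If $X$ has a last node $x$ other than the root, call $X$ a *successor*. In that case let $X'=X\setminus\{x\}$, and let $X^-$ be the initial segment ending at the parent of $x$.

We construct an iteration tree $\mathcal T(X)$ on $V$ with last model $N(X)$ and embedding $i_X:V\to N(X)$. For the one-point tree set $N(X)=O(X)=V$. Each successor initial segment $W$ of $X$ contributes two extenders, which depend only on $W$:
$$F(W)\in N(W'),\qquad O(W)=\operatorname{Ult}(O(W^-),F(W)),$$
$$E(W)\in O(W),\qquad N(W)=\operatorname{Ult}(N(W'),E(W)).$$
At limits we take the direct limit of the models $N(W)$. So the models $N(W)$ make up the main branch, while the models $O(W)$ are arranged like the nodes of $X$.

Write $k_W:V\to O(W)$ for the tree embedding and $\lambda(W)$ for $\operatorname{lh}E(W)$. For the one-point tree put $\lambda(W)=\eta_1$ and $\kappa(W)=\kappa_o$.

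A subtree $Y\subseteq X$ will determine a support in $\mathcal T(X)$, and the maps below embed $\mathcal T(Y)$ onto that support in the manner of [9]. The following proposition is the induction hypothesis for the construction.

**Proposition 2.4.** *The trees $\mathcal T(X)$ can be defined, with well-founded models and depending only on the isomorphism type of $X$, so that the following hold.*

1. *If $X$ is a path ending in a node of type $a$, then $\mathcal T(X)$ is the chain for $a$.*
2. *For subtrees $Y\subseteq X$ there are elementary maps $\pi_{Y,X}:N(Y)\to N(X)$, with $\pi_{Y,X}\circ\pi_{Z,Y}=\pi_{Z,X}$. If $Y$ is an initial segment, $\pi_{Y,X}$ is the iteration map.*
3. *If $Y\subseteq X$ have the same last node, there is an elementary $\sigma_{Y,X}:O(Y)\to O(X)$. These maps compose, $\sigma_{X,X}=\mathrm{id}$, and $\sigma_{Y,X}\circ k_Y=k_X$. The map $\sigma_{Y,X}$ sends $\lambda(Y)$ to $\lambda(X)$ and agrees with $\pi_{Y,X}$ on $V^{N(Y)}_{\lambda(Y)}$. If $X$ is a successor, then*
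$$\sigma_{Y,X}\circ i_{F(Y)}=i_{F(X)}\circ\sigma_{Y^-,X^-}.$$
4. *Let $X$ be a successor whose last node has type $b=a_m$. Let $C$ be the path to that node, and put $\kappa(X)=\sigma_{C,X}(\kappa_b)$. Then $\operatorname{crit}F(X)=\kappa(X^-)$ and $\operatorname{crit}E(X)=i_{X'}(\rho_b)$. For each proper initial segment $W$ with a last node,*
$$\lambda(W)<\operatorname{crit}E(X)<\operatorname{lh}F(X)\le\kappa(X)<\lambda(X)<\eta_{m+1}.$$

The proof is by recursion on order type, treating all listed trees of one order type together. Each new model must be shown to be well-founded as it is formed. The argument is the same in every case and is given after the limit stages.

By (4), if $W$ is an initial segment of $X$ with a last node, then $\pi_{W,X}$ is the identity on $V^{N(W)}_{\lambda(W)}$. Hence $N(X)$, $N(W)$ and $O(W)$ agree through $\lambda(W)$.

### Successor stages

Let $x$ be the last node of $X$, let $b=a_m$ be its type, and let $a$ be the parent of $b$. Let $C$ be the path to $x$. Until further notice $Y$ is a subtree containing $x$, so that $C\subseteq Y\subseteq X$. By (2),
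$$\pi_{Y',X'}\circ\pi_{Y^-,Y'}=\pi_{X^-,X'}\circ\pi_{Y^-,X^-}.$$
Together with (3) and the preceding remark, this shows that
$$\pi_{Y',X'}\text{ and }\sigma_{Y^-,X^-}\text{ agree on }V^{N(Y^-)}_{\lambda(Y^-)}.\tag{$\dagger$}$$

Define $F(X)=\pi_{C',X'}(F_b)$. Then $\pi_{Y',X'}(F(Y))=F(X)$. By $(\dagger)$ for $Y=C$, the critical point of $F(X)$ is $\kappa(X^-)<\lambda(X^-)$, so $F(X)$ can be applied to $O(X^-)$.

Put $\rho=\pi_{C',X'}(\rho_b)$. Then $\operatorname{lh}F(X)$ is the least inaccessible of $N(X')$ above $\rho$. Since $\rho_b=i_a(\rho_b)$, we have $\rho=i_{X'}(\rho_b)$.

**Claim.** *$\lambda(W)<\rho$ for every proper initial segment $W$ with a last node.*

*Proof.* If the last node of $W$ has a type earlier than $b$, then $\lambda(W)\le\eta_m<\rho_b\le\rho$. Otherwise its type is $b$, so $\operatorname{crit}E(W)=i_{W'}(\rho_b)$. Then
$$\lambda(W)<i_{E(W)}(\operatorname{crit}E(W))=i_W(\rho_b)\le i_{X'}(\rho_b)=\rho.\qquad∎$$

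Form $O(X)$. By $(\dagger)$ and the shift lemma we may define
$$\sigma_{Y,X}([s,f])=[\pi_{Y',X'}(s),\sigma_{Y^-,X^-}(f)].$$
These maps compose, and they commute with the ultrapower maps as required in (3). Moreover $\sigma_{Y,X}$ agrees with $\pi_{Y',X'}$ on $V^{N(Y')}_{\operatorname{lh}F(Y)}$.

Define $E(X)=\sigma_{C,X}(E_b)$. Then $\sigma_{Y,X}(E(Y))=E(X)$, and $\operatorname{crit}E(X)=\rho<\operatorname{lh}F(X)$. Thus $E(X)$ can be applied to $N(X')$.

We check the rest of (4). The cardinal $\kappa(X)$ is inaccessible in $O(X)$ and lies between $\rho$ and $\lambda(X)$. Since $O(X)$ and $N(X')$ agree through $\operatorname{lh}F(X)$, it cannot be less than $\operatorname{lh}F(X)$. By (C),
$$\operatorname{lh}F(X)<\pi_{C',X'}(i_a(\eta_{m+1}))=i_{X'}(\eta_{m+1})=\eta_{m+1}.$$
So (C) also applies to $k_X$, and $\lambda(X)<\sigma_{C,X}(k_b(\eta_{m+1}))=k_X(\eta_{m+1})=\eta_{m+1}$.

Form $N(X)$. A second use of the shift lemma defines
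$$\pi_{Y,X}([s,f])=[\sigma_{Y,X}(s),\pi_{Y',X'}(f)],$$
and gives the agreement with $\sigma_{Y,X}$ required in (3).

Finally, for a subtree $Y$ which omits $x$, set $\pi_{Y,X}=i_{E(X)}\circ\pi_{Y,X'}$. There are three cases of the composition law for $Z\subseteq Y\subseteq X$. If $x\in Z$, it follows from the displayed formula. If $x\in Y\setminus Z$, it follows from $\pi_{Y,X}\circ i_{E(Y)}=i_{E(X)}\circ\pi_{Y',X'}$. If $x\notin Y$, it follows from the induction hypothesis.

### Limit stages

Suppose that $X$ has no last node, and let $W$ range over its proper nonempty initial segments. For any subtree $Y$, the model $N(Y)$ is the direct limit of the models $N(Y\cap W)$; this system is eventually constant if $Y$ is bounded in $X$. By (2) there is a unique elementary map $\pi_{Y,X}$ such that
$$\pi_{Y,X}\circ\pi_{Y\cap W,Y}=\pi_{W,X}\circ\pi_{Y\cap W,W}\quad\text{for all }W.$$
The composition law for $Z\subseteq Y\subseteq X$ holds on the range of each $\pi_{Z\cap W,Z}$, and therefore everywhere. Clauses (1), (3) and (4) ask for nothing new.

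### Well-foundedness

Let $\mathcal U$ be the iteration tree whose last model is the model $O(X)$ or $N(X)$ just formed. It is nice. Its extenders are images of nice extenders, and their lengths increase by the inequalities established so far. The supremum in the definition of niceness is at most $\operatorname{crit}E(W)$ at the index of $F(W)$, and at most $\kappa(W)$ at the index of $E(W)$.

A branch of limit order type through the models $N(W)$ is the set of predecessors of a node of $\mathcal U$. So each maximal branch consists of the models $O(W)$ along some infinite branch of $X$.

For $W$ with last node of type $a$, and $C$ the path to that node, put $t(W)=\sigma_{C,W}(t_a)$. By Lemma 2.2(3) and Proposition 2.4(3),
$$t(W)\in k_W(T)_a\quad\text{and}\quad t(W)\text{ extends }i_{F(W)}(t(W^-)).\tag{$\ddagger$}$$

Suppose that the last model of $\mathcal U$ is ill-founded. Take a sufficiently elementary $V_\theta$ and a countable transitive $H$, with $\pi:H\to V_\theta$ having in its range $X$, $T$, the extenders and tree order of $\mathcal U$, and the sequence of the $t(W)$. The preimage of $\mathcal U$ is a nice tree on $H$ with the same tree order and an ill-founded last model.

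By (D), the direct limit along some maximal branch embeds into $V_\theta$, commuting with $\pi$. Let $y\in[S]$ be the sequence of types of the corresponding branch of $X$. By $(\ddagger)$, the images in $V_\theta$ of the nodes $\pi^{-1}(t(W))$ along this branch form an infinite branch of $T_y$. Hence $y\in B$, contrary to the goodness of $X$.

This completes the proof of Proposition 2.4. ∎

### The measures

Call a function $\beta$ from an $S$-tree $X$ to the ordinals *admissible* if its value at the root is $\beta_o$, and
$$\beta(x')<j_{\operatorname{tp}x,\operatorname{tp}x'}(\beta(x))\quad\text{whenever $x'$ is a child of $x$.}$$
The admissible functions on $X$ form a set. We may assume that the nodes of countable trees are integers, so that they are fixed by all our embeddings.

For a finite $S$-tree $d$ and $x\in d$, put $\beta^d(x)=\pi_{C,d}(\beta_{\operatorname{tp}x})$, where $C$ is the path to $x$. By Lemma 2.2(4), $\beta^d$ is admissible in the sense of $N(d)$. Hence
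$$Z\in\nu_d\iff\beta^d\in i_d(Z)$$
defines a $\gamma$-complete ultrafilter on the admissible functions on $d$. If $d\subseteq d'$ then $\pi_{d,d'}(\beta^d)=\beta^{d'}\restriction d$, so restriction projects $\nu_{d'}$ to $\nu_d$.

**Lemma 2.5.** *Let the listed tree $X$ be the union of finite subtrees $d_0\subseteq d_1\subseteq\cdots$, and let $Z_k\in\nu_{d_k}$. Then there is an admissible $\beta$ on $X$ with $\beta\restriction d_k\in Z_k$ for all $k$.*

*Proof.* Let $R$ be the tree of finite sequences $\beta^0\subseteq\dots\subseteq\beta^k$ with each $\beta^l\in Z_l$. The functions $\pi_{d_k,X}(\beta^{d_k})$ form an infinite branch of $i_X(R)$. Since $N(X)$ is well-founded, it satisfies that $i_X(R)$ has an infinite branch. By elementarity, so does $R$. ∎

*Proof of Theorem 1.4.* Consider the tree of all sequences $\langle(b_l,\xi_l,\alpha_l):1\le l\le k\rangle$ such that $o,b_1,\dots,b_k$ is a path in $S$, each $\xi_l<\kappa_o$, and $\beta_o,\alpha_1,\dots,\alpha_k$ is admissible on that path. Give such a sequence the type $b_k$. Order each fan by $\xi_k$, then by the index of $b_k$, then by $\alpha_k$. Let $\Omega$ be the largest pruned subtree.

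The fans of $\Omega$ are well-ordered. An infinite branch with types $y$ gives a descending sequence in the direct limit of the models $Q_{y\restriction k}$, so $y\notin B$. Thus $\Omega\in K(S,B)$.

Suppose that $X\in K(S,B)$, that $\beta$ is admissible on $X$, and that $h:(X,<^*)\to\kappa_o$ is increasing. Listing the values of $(\operatorname{tp},h,\beta)$ along the path to each node defines an embedding $e_{\beta,h}:X\to\Omega$.

Fix a normal measure $D$ on $\kappa_o$. For finite $d\in K(S,B)$, let $D^d$ be its usual power on the increasing maps $(d,<^*)\to\kappa_o$. Define
$$Z\in\mu_d\iff\{\beta:\{h:e_{\beta,h}\in Z\}\in D^d\}\in\nu_d.$$
This is a $\gamma$-complete ultrafilter on $\Omega^d$. Clause (1) of Definition 1.1 holds because the families $\nu_d$ and $D^d$ are both invariant under isomorphism and coherent under restriction.

For clause (2), let $X\in K(S,B)$ be countable. By coherence we may assume that the $d_k$ are increasing subtrees with union $X$. By Lemma 2.5, choose $\beta$ so that $\{h:e_{\beta\restriction d_k,h}\in Z_k\}\in D^{d_k}$ for all $k$. By Rowbottom's theorem there are $H_k\in D$ such that the $k$th of these sets contains every increasing map into $H_k$. Take an increasing $h:(X,<^*)\to\bigcap_kH_k$. Then $e_{\beta,h}$ is as required. ∎

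## 3. A Normal Form for Ptykes

We now prove Theorem 1.5, which needs no large cardinals. For dilators, the trees obtained are a variant of Girard's dendroids [1] and Jeon's dendrograms [3]. What is needed here is a representation which reproduces itself at the next level.

Fix $(S,B)$. In $K(S,B)$ direct limits are unions, and the pullback of two subtrees is the largest pruned subtree of their intersection. It follows that a functor $P$ preserves direct limits and pullbacks just when it has *finite supports*: for each $z\in P(X)$ there is a least pruned subtree $\operatorname{supp}z\subseteq X$ such that $z$ comes from $P(\operatorname{supp}z)$, and this subtree is finite.

### The new signature

A *gap* of a finite $S$-tree $c$ is a fan of $c$, possibly empty, with a cut of it into a lower and an upper part. If $c\subseteq X$, each node of $X\setminus c$ whose parent is in $c$ lies in exactly one gap of $c$. If $q$ is a gap and $b$ is a type of its sort, let $c+(q,b)$ be the result of adding one node of type $b$ in $q$.

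**Definition 3.1.** The types of $S'$ other than the root are the sequences
$$(q_1,b_1,\dots,q_{k-1},b_{k-1},q_k),\qquad k\ge1,$$
of the following kind. Starting from the one-point tree $c_0$, the trees $c_l=c_{l-1}+(q_l,b_l)$ are defined for $l<k$. The entry $q_k$ is either a gap of $c_{k-1}$ or the symbol *stop*, which is allowed only if $c_{k-1}$ is pruned.

The types are ordered by extension, and two types have the same sort if they differ only in the last entry. A branch $y\in[S']$ determines an $S$-tree $c(y)=\bigcup_lc_l$. Put
$$B'=\{y\in[S']:c(y)\text{ is $B$-good}\}.$$

The terminal types are those ending in *stop*. Every finite $S$-tree extends to a finite pruned one, so $S'$ is a signature. The complexity of $B'$ claimed in Theorem 1.5 can be read off from the definition of goodness.

Let $Y$ be a pruned $S'$-tree and $X$ an $S$-tree. Let $P_Y(X)$ be the set of sequences
$$z=(u_1,x_1,\dots,u_{k-1},x_{k-1},u_k)$$
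such that:

- $u_1,\dots,u_k$ is the path in $Y$, without the root, to a node of terminal type;
- $x_1,\dots,x_{k-1}$ are the images of the nodes successively added to form the tree $c_{k-1}$ of that type, under some embedding $c_{k-1}\to X$.

Where two such sequences first differ, their entries lie in a single fan of $X$ or of $Y$. So we can order $P_Y(X)$ lexicographically. This is functorial in both $X$ and $Y$. The support of $z$ consists of the root and the $x_l$, and the trace of $P_Y$ corresponds to the nodes of $Y$ of terminal type.

**Lemma 3.2.** *$P_Y(X)$ is well-ordered for all $X\in K(S,B)$ if and only if $Y$ is $B'$-good.*

*Proof.* Suppose that $Y$ is good, that $X\in K(S,B)$, and that $P_Y(X)$ has a descending sequence. All fans are well-ordered, so the entries stabilize one after another. In the limit we get a branch of $Y$, with types $y$, and an embedding $c(y)\to X$. Then $y\in B'$, a contradiction.

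For the converse we use an amalgamation. Suppose that a $B$-good tree $C$ is the union of finite subtrees $c^j$, for $j<\omega$, and that $d^j\supseteq c^j$ are finite and pruned. Form $X$ by attaching disjoint copies of the sets $d^j\setminus c^j$ to $C$.

A new node in a gap of $c^j$ is placed immediately below the least member of the upper part of that gap, or at the top of the fan if the upper part is empty. Nodes put in the same place are ordered by $j$, and then as in $d^j$. Each place receives a set of order type at most $\omega$, and every infinite branch of $X$ lies in $C$. Hence $X=\bigcup_jd^j\in K(S,B)$.

Suppose first that $u^0>u^1>\cdots$ lie in one fan of $Y$, at height $k$. Their types share the tree $c_{k-1}$; take this for $C$ and for each $c^j$. Choose a node of terminal type at or above $u^j$, and let $d^j$ be the tree of its type. The resulting elements $z_j\in P_Y(X)$ descend.

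Suppose next that $u_1,u_2,\dots$ is a branch of $Y$ with types $y\in B'$. Take $C=c(y)$, with added nodes $x_1,x_2,\dots$, and take $c^j=c_j$. Obtain $d^j$ and $z_j$ from a node of terminal type above $u_{j+1}$. Then $z_j$ begins with $(u_1,x_1,\dots,x_j,u_{j+1},x')$, where $x'$ is new and so $x'>x_{j+1}$. Hence $z_j>z_{j+1}$ for all $j$. ∎

### Leading nodes

Let $\mathbb A$ be the countable $S$-tree in which each fan is a copy of $\mathbb Q$, with every type of its sort occurring densely. Every finite $S$-tree embeds into $\mathbb A$. By a back-and-forth argument, every isomorphism between finite subtrees extends to a member of $G=\operatorname{Aut}(\mathbb A)$. Let $G_c$ be the pointwise stabilizer of the finite subtree $c$. The nodes fixed by all of $G_c$ are exactly those of $c$.

For a functor $P$ with finite supports, let $P(\mathbb A)$ be the direct limit of the orders $P(d)$ over finite pruned $d\subseteq\mathbb A$. This is a linear order on which $G$ acts. For an embedding $f:\operatorname{supp}z\to\mathbb A$, write $fz$ for the image of $z$. Finite $S$-trees are rigid, so the stabilizer of $z$ is $G_{\operatorname{supp}z}$.

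Natural transformations $P\to P'$ correspond exactly to $G$-equivariant order embeddings $P(\mathbb A)\to P'(\mathbb A)$. Indeed, such an embedding preserves stabilizers and hence supports. It therefore restricts to maps $P(d)\to P'(d)$. These are natural by the homogeneity of $\mathbb A$, and they extend uniquely by direct limits.

Now let $P$ have finite supports and take $K(S,B)$ to well-orders.

**Lemma 3.3.** *Let $z\in P(\mathbb A)$, and let $c$ be a proper subtree of $\operatorname{supp}z$. There is a unique node $v=v_c(z)$ of $\operatorname{supp}z\setminus c$, with parent in $c$, such that for $g,g'\in G_c$,*
$$g(v)<g'(v)\implies gz<g'z.$$

*Proof.* Let $d=\operatorname{supp}z$. Let $v_1,\dots,v_m$ be the nodes of $d\setminus c$ with parent in $c$, and let $d_i$ be the part of $d$ at or above $v_i$.

An embedding $f:d\to\mathbb A$ over $c$ has a position vector $(f(v_1),\dots,f(v_m))$. It lies in the open convex set $\Delta\subseteq\mathbb R^m$ defined by the order relations of the $v_i$ to each other and to $c$. The vectors of nodes of the correct types are dense in $\Delta$, and each of them is the position vector of an embedding.

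Call $f$ and $f'$ *close* if:

- $\max(f(v_i),f'(v_i))<\min(f(v_j),f'(v_j))$ whenever $v_i<v_j$ lie in one fan;
- $f$ and $f'$ agree on $d_i$ whenever $f(v_i)=f'(v_i)$.

By homogeneity, the comparison of $fz$ with $f'z$ for close $f,f'$ depends only on the signs of the numbers $f'(v_i)-f(v_i)$.

In a small interval around each $v_i$, choose an increasing $\mathbb Z$-sequence of nodes of its type, with a copy of $d_i$ on each. This gives pairwise close embeddings $f_k$ for $k\in\mathbb Z^m$, with distinct ranges. Put $k\prec l$ if $f_kz<f_lz$. This linear order depends only on the signs of the coordinates of $l-k$, so it makes $\mathbb Z^m$ an ordered group.

Each basis vector $e_i$ is positive. Otherwise the elements $f_{re_i}z$, for $r<\omega$, would descend in $P(X)$, where $X$ is the union of their supports. But $X$ is pruned, has finite height and has well-ordered fans, so $X\in K(S,B)$.

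Renumber so that $e_1$ is the largest basis vector. Since only signs matter, $re_1\succ r'e_i$ for $i>1$ and all positive $r,r'$. So if $k_1>0$ then
$$mk=k_1e_1+\sum_{i>1}(k_1e_1+mk_ie_i)\succ0,$$
and $k\succ0$. Thus $fz<f'z$ whenever $f,f'$ are close and $f(v_1)<f'(v_1)$.

Now let $g,g'\in G_c$ with $g(v_1)<g'(v_1)$. Subdivide finely the segment in $\Delta$ between their position vectors. Perturb the interior division points so that they have the correct types and consecutive points differ in every coordinate, keeping the first coordinate increasing. Complete these points to embeddings. Consecutive embeddings are close, so $gz<g'z$.

For uniqueness, note that for $i\ne1$ some member of $G_c$ raises $v_1$ and lowers $v_i$. ∎

On the set $L_c=\{z:c\subseteq\operatorname{supp}z\}$, put $z\sim_cz'$ if $gz\le z'\le g'z$ for some $g,g'\in G_c$. This is an equivalence relation. Its classes are convex in $L_c$ and invariant under $G_c$. If $\operatorname{supp}z=c$, the class of $z$ is $\{z\}$.

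**Lemma 3.4.** *Suppose that $z\sim_cz'$ and $\operatorname{supp}z\ne c$. Then $v_c(z)$ and $v_c(z')$ lie in the same gap of $c$, and $v_c(z)<v_c(z')$ implies $z<z'$.*

*Proof.* Let $v=v_c(z)$, and regard its gap $q$ as an open real interval. For $w\sim_cz$ put
$$r(w)=\sup\{g(v):g\in G_c,\ gz<w\}.$$
By Lemma 3.3 there are $g_0,g_1\in G_c$ with $g_0z<w<g_1z$, and then $g_0(v)\le r(w)\le g_1(v)$. So $r(w)\in q$. The function $r$ is weakly increasing and commutes with the action of $G_c$.

In particular $r(w)$ is fixed by $G_{\operatorname{supp}w}$. A real in $q$ which is not a node of $\operatorname{supp}w$ is moved by that group, since a nearby node on one side of it can be sent to the other side. Hence $r(w)$ is a node of $\operatorname{supp}w$ in $q$.

If $r(w)\ne v_c(w)$, take $g\in G_c$ which raises $v_c(w)$ and lowers $r(w)$. Then $gw>w$ and $r(gw)<r(w)$, which is impossible. So $r=v_c$ on the class of $z$, and both assertions follow. ∎

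### The equivalence

*Proof of Theorem 1.5.* By Lemma 3.2, $Y\mapsto P_Y$ is a functor between the two categories. We show first that every $P$ is isomorphic to some $P_Y$.

Given $z\in P(\mathbb A)$, start with the one-point subtree $c_0$. Let $I_l$ be the $\sim_{c_{l-1}}$-class of $z$. If $c_{l-1}=\operatorname{supp}z$, stop. Otherwise put $x_l=v_{c_{l-1}}(z)$ and $c_l=c_{l-1}\cup\{x_l\}$. This produces the *address*
$$(I_1,x_1,\dots,x_{k-1},I_k)$$
of $z$, in which $I_k=\{z\}$. Addresses commute with the action of $G$. By the convexity of the classes and Lemma 3.4, $P(\mathbb A)$ is ordered lexicographically by addresses.

The nodes of $Y$, other than the root, are the $G$-orbits of initial parts $(I_1,x_1,\dots,x_{l-1},I_l)$ of addresses. The type of such a node is $(q_1,\operatorname{tp}x_1,\dots,q_l)$, where $q_j$ is the gap which Lemma 3.4 assigns to $I_j$, or *stop* if $I_j$ is a singleton. A representative of a given node is determined by $x_1,\dots,x_{l-1}$, since $G_{c_{l-1}}$ fixes $I_1,\dots,I_l$.

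Two nodes in the same fan have representatives which differ only in the last entry. For $l=1$ this is trivial. For $l>1$, first make the representatives agree through $I_{l-1}$. Their next entries have the same type and lie in the same gap, so a member of $G_{c_{l-2}}$ carries one to the other and fixes everything earlier. Order the two nodes as the resulting classes $I_l$ are ordered. By equivariance this is a well-defined linear order on the fan.

Thus $Y$ is a pruned $S'$-tree. Replacing each $I_l$ in an address by the corresponding node gives an equivariant order embedding $P(\mathbb A)\to P_Y(\mathbb A)$. It is onto, because $G$ acts transitively on the embeddings of each finite tree into $\mathbb A$. Hence $P\cong P_Y$, and $Y\in K(S',B')$ by Lemma 3.2.

It remains to show that each equivariant order embedding $h:P_Y(\mathbb A)\to P_{\tilde Y}(\mathbb A)$ is induced by a unique embedding $Y\to\tilde Y$. Let $z=(u_1,x_1,\dots,u_k)$, and let $c$ consist of the root and $x_1,\dots,x_{l-1}$. The lexicographic definition shows that $v_c(z)=x_l$ if $l<k$. It also shows that if $z'$ agrees with $z$ before the entry $u_l$, then $z\sim_cz'$ exactly when they agree at that entry too.

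The map $h$ preserves supports and the functions $v_c$, and it preserves and reflects the relations $\sim_c$. Hence $h(z)$ has the same entries $x_l$ as $z$. Moreover, $z$ and $z'$ agree through the entry $u_l$ if and only if $h(z)$ and $h(z')$ do.

Now $u_l(z)=u_l(z')$ if and only if $z$ and some $gz'$ agree through that entry. Since $Y$ is pruned, the rule $u_l(z)\mapsto u_l(h(z))$ therefore defines an injection on all of $Y$. It preserves parents. It preserves types, which can be read from the entries $x_j$. It preserves the order of fans, since any two members of a fan occur as the first difference of two sequences. This embedding induces $h$, and no other does. ∎

## 4. Two Applications

The first application is a Ramsey theorem for ptykes of every level.

**Corollary 4.1.** *Under the hypothesis of Theorem 1.2, for each $\rho<\delta_1$ there is an $n$-ptyx $\Omega$ with the following property. Suppose that a colouring $\chi_d:\Omega^d\to\rho$ is given for one finite $n$-ptyx $d$ in each isomorphism class. Then every countable $n$-ptyx $P$ has an embedding $e:P\to\Omega$ such that, for each $d$, the colour $\chi_d(e\circ f)$ is the same for all $f:d\to P$.*

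*Proof.* Take $\Omega$ to be $\gamma$-measurable, where $\rho<\gamma<\delta_1$. Each $\chi_d$ is constant on a set in $\mu_d$. By Theorem 1.5 there are only countably many pairs $(d,f)$, so Definition 1.1(2) applies. ∎

The second application concerns the sharpness of the hypotheses. Let $R$ be a tree on $\omega$. Say that $C\subseteq[R]$ *reduces to* $K(S,B)$ if there are finite pruned $S$-trees $d_s$ for $s\in R$, increasing with $s$, such that $x\in C$ exactly when $d_x=\bigcup_kd_{x\restriction k}$ is $B$-good.

If $K(S,B)$ has a $\gamma$-measurable member $\Omega$, then any such $C$ is $\gamma$-homogeneous. Use the tree of embeddings $d_s\to\Omega$, with the measures $\mu_{d_s}$. A branch over $x$ embeds $d_x$ into $\Omega$, so that $x\in C$. Conversely, for $x\in C$ the tower is countably complete by Definition 1.1(2).

For $n=1$ the next proposition is Kechris's; see [3]. The reduction in its proof is Girard's completeness theorem; see [2].

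**Proposition 4.2.** *If there is a measurable $n$-ptyx, then every $\Pi^1_{n+1}$ set is homogeneous, and hence determined.*

*Proof.* We show by induction that every $\Pi^1_{n+1}$ set reduces to $K(S_n,B_n)$. For $n=0$ use the Kleene–Brouwer order.

Let $C=\{x:\forall y\ (x,y)\notin C'\}$, where $C'$ reduces to $K(S_n,B_n)$ by trees $d_{s,t}$. We may take $d_{\emptyset,\emptyset}$ to be the one-point tree. Let $P_x(X)$ be the tree of pairs $(t,f)$ with $f:d_{x\restriction|t|,t}\to X$ an embedding. Give it the Kleene–Brouwer order, comparing siblings first by $t$ and then lexicographically by the values of $f$ under $<^*$.

This is a functor with finite supports. For $X\in K(S_n,B_n)$, the order $P_x(X)$ is ill-founded exactly when some $d_{x,y}$ embeds into $X$. So $P_x$ is a ptyx exactly when $x\in C$. Restricting to $t\in k^{\le k}$ gives finite ptykes which depend only on $x\restriction k$ and have union $P_x$. By Theorem 1.5 and Lemma 3.2, their trees reduce $C$ to $K(S_{n+1},B_{n+1})$. ∎

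If there are $n$ Woodin cardinals, there is an inner model with $n$ Woodin cardinals and a $\Sigma^1_{n+2}$ well-order of its reals [8]. In that model $\Pi^1_{n+1}$ determinacy fails, since it would give all $\Sigma^1_{n+2}$ sets the property of Baire. So the model has no measurable $n$-ptyx. It does have $n-1$ Woodin cardinals with a measurable above them. Thus in Theorem 1.2 the measurable cardinal cannot be omitted, and the number of Woodin cardinals cannot be lowered.

Below a limit of Woodin cardinals, Theorem 1.4 has an exact converse.

**Corollary 4.3.** *Let $\lambda$ be a limit of Woodin cardinals and let $B\subseteq[S]$. Then $K(S,B)$ has a $\gamma$-measurable member for all uncountable $\gamma<\lambda$ if and only if $B$ is $\gamma$-homogeneous for all such $\gamma$.*

*Proof.* One direction is Theorem 1.4. For the other, note that $[S]\setminus B$ reduces to $K(S,B)$. Let $d_a$ be the path to $a$, with a separate finite path to a terminal type attached at each of its nonterminal nodes, these choices being made coherently. Hence $[S]\setminus B$ is $\gamma$-homogeneous for all $\gamma<\lambda$. Applying Theorem 1.4 to $[S]\setminus B$ and repeating the reduction gives the same for $B$. ∎

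I have not determined the exact consistency strength of a measurable $n$-ptyx between the bounds of Theorem 1.2 and Proposition 4.2. The separate conjecture in [3] on *half-measurable* ptykes is not addressed here.
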